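\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pd}{\partial}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Hin}{\mathcal{H}_{\mathrm{in}}}
\newcommand{\Gi}{S_{\mathrm{in}}}
\newcommand{\Go}{S_{\mathrm{out}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title[Diffusion equations with space-dependent variable order]
{A short approach to time-fractional diffusion equations with space-dependent variable order}
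\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Kian, Soccorsi and Yamamoto on
diffusion equations whose fractional order depends on the space variable:
well-posedness, and determination of the coefficients from partial boundary
data. One coercivity inequality allows us to invert the Laplace transform
directly. It also shows that the usual Duhamel formula holds for every
admissible order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}

Throughout, $\Omega\subset\R^d$, $d\geq2$, is a bounded Lipschitz domain and
$T\in(0,+\infty]$. We are given a real symmetric, uniformly positive definite
matrix $(a_{i,j})$ with entries in $L^\infty(\Omega)$, a nonnegative potential
$q\in L^\kappa(\Omega)$ with $\kappa\in(d,+\infty]$, and measurable functions
$\alpha$, $\rho$ such that
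\begin{equation}\label{bounds}
0<\alpha_0\leq\alpha(x)\leq\alpha_M<1,\qquad
0<\rho_0\leq\rho(x)\leq\rho_M<+\infty .
\end{equation}
Writing $\cA_qu=-\sum_{i,j}\pd_{x_i}(a_{i,j}\pd_{x_j}u)+qu$, we study
\begin{equation}\label{ibvp}
\left\{\begin{array}{rcll}
(\rho(x)\pd_t^{\alpha(x)}+\cA_q)u&=&f&\text{in }(0,T)\times\Omega,\\
u&=&0&\text{on }(0,T)\times\pd\Omega,\\
u(0,\cdot)&=&u_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
with the Caputo derivative
\[
\pd_t^{\alpha(x)}u(t,x)=\frac1{\Gamma(1-\alpha(x))}
\int_0^t(t-s)^{-\alpha(x)}\pd_su(s,x)\,ds .
\]
Kian, Soccorsi and Yamamoto \cite{KSY} showed that \eqref{ibvp} is well posed
and that boundary measurements determine $(\alpha,\rho,q)$. Our aim is to
simplify the proofs of both results, under the same hypotheses.

\subsection{Physical motivations}

The order $\alpha$ governs the waiting times of particles trapped by the medium.
It depends on $x$ when the trapping varies from place to place, as in composite
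materials or living cells; see \cite{KSY,LSZ} and the references there.

\subsection{A short review of the mathematical literature}

After \cite{KSY}, asymptotics of solutions were studied in \cite{KSS} and
non-autonomous equations in \cite{VB}. The works closest to our treatment of
\eqref{ibvp} are \cite{K} and \cite{LSZ}. In \cite{K}, the solution operators
are shown to be locally integrable in time when $\alpha_M<2\alpha_0$. In
\cite{LSZ}, their decay is estimated with a view to an inverse potential
problem. Both papers take the resolvent estimate and the existence theorem of
\cite{KSY} as their starting point.

The inverse problem leads to the Calder\'on problem with partial data. In the
plane, uniqueness for $W^{1,r}$ potentials is due to Imanuvilov and Yamamoto
\cite{IY1}. For $d\geq3$, Kenig, Sj\"ostrand and Uhlmann \cite{KSU}, building on
\cite{BU}, treated smooth domains with data on open neighborhoods of a front
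face and a back face. Kenig and Salo \cite[Theorem 2.3]{KS} removed the overlap
of these sets for continuous potentials, provided the tangential part of the
boundary has measure zero. A three-dimensional argument without microlocal
analysis appears in \cite{IY2}.

\subsection{Main results}

Let $A_q$ be the Dirichlet realization of $\cA_q$ in $L^2(\Omega)$. For
$p\in\C\setminus(-\infty,0]$ we use principal powers and put
\[
R(p):=(A_q+\rho p^{\alpha})^{-1};
\]
this inverse exists by Proposition \ref{res}. For $\varepsilon>0$ and
$\theta\in(\pi/2,\pi)$, the contour
\[
\gamma(\varepsilon,\theta):=\{\varepsilon e^{i\beta};\ |\beta|\leq\theta\}
\cup\{se^{\pm i\theta};\ s\geq\varepsilon\}
\]
runs from $\infty e^{-i\theta}$ to $\infty e^{i\theta}$. If $T=+\infty$, then
$(0,T]$ means $(0,+\infty)$. The first result is \cite[Theorem 1.1]{KSY}; weak
solutions are recalled in Definition \ref{weak}.

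\begin{thm}\label{t1}
Let $u_0\in L^2(\Omega)$, and let $f\in\cC((0,T];L^2(\Omega))$ satisfy
$\norm{f(t)}_{L^2(\Omega)}\leq C(1+t)^\zeta$ for some $C,\zeta\geq0$. Then
\eqref{ibvp} has exactly one weak solution. It belongs to
$\cC((0,T];L^2(\Omega))$ and equals
\begin{equation}\label{duh}
u(t)=S_0(t)u_0+\int_0^tS_1(t-s)f(s)\,ds+S_2f(t),\qquad t\in(0,T],
\end{equation}
where the operators
\begin{gather*}
S_0(t):=\frac1{2i\pi}\int_{\gamma(\varepsilon,\theta)}
e^{tp}R(p)\rho p^{\alpha-1}\,dp,\qquad
S_1(t):=\frac1{2i\pi}\int_{\gamma(\varepsilon,\theta)}e^{tp}R(p)\,dp,\\
S_2:=\frac1{2i\pi}\int_{\gamma(\varepsilon,\theta)}p^{-1}R(p)\,dp
\end{gather*}
depend neither on $\varepsilon$ nor on $\theta$. When $f=0$, the solution is an
analytic $L^2(\Omega)$-valued function on $(0,T)$.
\end{thm}

\begin{rmk}\label{r1}
We shall see that $S_2=0$ in all cases. In \cite[Remark 1]{KSY} this is obtained
for $\alpha_M<2\alpha_0$.
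\end{rmk}

For the inverse problem, let $\pd\Omega$ be of class $\cC^{1,1}$, with outward
unit normal $\nu$, and let $\cA_q=-\Delta+q$. Fix an integer $k\geq2$ and
subsets $\Gi,\Go$ of $\pd\Omega$. For $g$ in
$\Hin:=\{g\in H^{3/2}(\pd\Omega);\ \operatorname{supp}g\subset\overline{\Gi}\}$,
let $u_g\in\cC([0,+\infty);H^2(\Omega))$ be the solution of
\begin{equation}\label{ibvp2}
\left\{\begin{array}{rcll}
(\rho(x)\pd_t^{\alpha(x)}-\Delta+q)u&=&0&\text{in }(0,+\infty)\times\Omega,\\
u&=&t^kg&\text{on }(0,+\infty)\times\pd\Omega,\\
u(0,\cdot)&=&0&\text{in }\Omega,
\end{array}\right.
\end{equation}
provided by Proposition \ref{reg}. The measurement at time $t$ is
\[
\mathcal N_{\alpha,\rho,q}(t):\Hin\ni g\mapsto\pd_\nu u_g(t)|_{\Go}.
\]
A triple $(\alpha,\rho,q)$ is called admissible if \eqref{bounds} holds,
$0\leq q\in L^\infty(\Omega)$ and, when $d=2$, all three functions lie in
$W^{1,r}(\Omega)$ for some $r>2$. There are two geometric settings.
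\begin{enumerate}[(i)]
\item {\bf Case $d=2$.} The boundary consists of finitely many smooth closed
curves, and $\Gi=\Go$ is nonempty and relatively open.
\item {\bf Case $d\geq3$.} For some point $x_0$ outside the convex hull of
$\overline\Omega$,
\[
\{x\in\pd\Omega;\ (x-x_0)\cdot\nu\geq0\}\subset\Gi,\qquad
\{x\in\pd\Omega;\ (x-x_0)\cdot\nu\leq0\}\subset\Go .
\]
\end{enumerate}
The second result is \cite[Theorem 1.2]{KSY}.

\begin{thm}\label{t2}
Assume {\rm(i)} or {\rm(ii)}, and let the set of positive times
$\{t_n;\ n\in\mathbb N\}$ accumulate at a point of $(0,+\infty)$. If two
admissible triples satisfy
$\mathcal N_{\alpha_1,\rho_1,q_1}(t_n)=\mathcal N_{\alpha_2,\rho_2,q_2}(t_n)$
for every $n$, then $(\alpha_1,\rho_1,q_1)=(\alpha_2,\rho_2,q_2)$.
\end{thm}

\subsection{Comments and outline}

In \cite{KSY}, $R(p)$ is estimated separately near the positive axis and away
from it. For large $|p|$ the resulting bound on a whole sector is
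$O(|p|^{\alpha_M-2\alpha_0})$, which need not decay. The solution is then
constructed by dividing by $p^2$, applying the Paley--Wiener theorem, moving the
contour and differentiating twice. The source term, the $H^2$ regularity, the
analyticity of the flux and its growth each take a further argument.

Our observation is that the numbers $1$ and $p^{\alpha(x)}$, $x\in\Omega$, all
lie in an angle of opening $|\arg p|<\pi$. One rotation therefore makes the whole
form coercive, and gives $R(p)=O(|p|^{-\alpha_0})$ on full sectors. With this
decay, formula \eqref{duh} can be checked by Fubini's theorem and one residue.
The same computation in $H^2(\Omega)$ gives every property of $u_g$ that we need.
Both devices are classical in other settings: see \cite{BH} for coercivity after
multiplication by a complex factor, and \cite[Section 2.6]{ABHN} for Laplace
inversion on sectors. The reduction of Theorem \ref{t2} to an elliptic problem
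follows the plan of \cite{KSY}.

Sections \ref{s-fwd}, \ref{s-op} and \ref{s-t2} replace the proofs in \cite{KSY}
and use none of its results. That paper concludes by quoting elliptic uniqueness
theorems. For $d=2$ we do the same, and the planar theorem of \cite{IY1} is our
only input beyond textbook analysis. For $d\geq3$, the theorem of \cite{KSU}
assumes a smooth boundary and open sets $\Gi$, $\Go$, whereas (ii) assumes
neither. To obtain Theorem \ref{t2} exactly as stated, we give a direct
elementary proof of the elliptic result in Section \ref{s-ell}. Under the
hypotheses of \cite{KSU}, that section may be skipped.

\section{Analysis of the forward problem}\label{s-fwd}

We write $\norm\cdot$ for the norm of $L^2(\Omega)$ and for that of
$\cB(L^2(\Omega))$, the space of bounded operators on it.

\subsection{Elliptic operator: resolvent estimate}

The operator $A_q$ is generated by the form
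\[
\mathfrak a(v):=\int_\Omega\Big(\sum_{i,j}a_{i,j}\,\pd_{x_i}v\,
\overline{\pd_{x_j}v}+q|v|^2\Big)dx,\qquad v\in H_0^1(\Omega).
\]
By the H\"older, Sobolev and Poincar\'e inequalities, $\mathfrak a(v)$ is
comparable to $\norm v_{H^1(\Omega)}^2$. In particular
$\mathfrak a(v)\geq\lambda\norm v^2$ for some $\lambda>0$.

\begin{prop}\label{res}
The inverse $R(p)$ exists for all $p\in\C\setminus(-\infty,0]$. It is holomorphic
in $p$ as a bounded operator from $L^2(\Omega)$ to $D(A_q)$, and
\begin{equation}\label{res1}
\norm{R(p)}\leq\frac{C}{\cos(\beta/2)}\,(1+|p|)^{-\alpha_0},\qquad
\beta:=\arg p .
\end{equation}
\end{prop}

\begin{proof}
Since $|(\alpha(x)-\frac12)\beta|\leq|\beta|/2<\pi/2$, every
$v\in H^1_0(\Omega)$ satisfies
\begin{equation}\label{key}
\re\Big[e^{-i\beta/2}\Big(\mathfrak a(v)+\int_\Omega\rho p^\alpha|v|^2dx\Big)\Big]
\geq\cos\frac\beta2\,\Big(\mathfrak a(v)+\int_\Omega\rho|p|^\alpha|v|^2dx\Big).
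\end{equation}
By the Lax--Milgram lemma, for each $h\in L^2(\Omega)$ the equation
$(\cA_q+\rho p^\alpha)v=h$ has a unique solution $v\in H_0^1(\Omega)$. It lies in
$D(A_q)$ because $\rho p^\alpha$ is bounded. The left side of \eqref{key} is then
at most $\norm h\norm v$. Moreover
$\lambda+\rho|p|^\alpha\geq\frac12\min(\lambda,\rho_0)(1+|p|)^{\alpha_0}$, as one
sees by considering $|p|\leq1$ and $|p|\geq1$. This gives \eqref{res1}. Finally,
$p\mapsto\rho e^{\alpha\log p}$ is holomorphic with values in
$L^\infty(\Omega)$, and inversion of operators preserves holomorphy.
\end{proof}

\subsection{Weak solution}

Let $v$ be an $L^2(\Omega)$-valued tempered distribution on $\R$, supported in
$[0,+\infty)$. Its Laplace transform $\cL[v](p)=\langle v,e^{-pt}\rangle$ is
holomorphic for $\re p>0$ and determines $v$. Hence the values of $\cL[v]$ on
$(0,+\infty)$ already determine $v$. The following notion is that of
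\cite[Definition 2.2]{KSY}.

\begin{defn}\label{weak}
A weak solution of \eqref{ibvp} is the restriction to $(0,T)$ of such a
distribution $v$ for which
\begin{equation}\label{lap}
\cL[v](p)=R(p)\Big(\rho p^{\alpha-1}u_0+\int_0^Te^{-pt}f(t)\,dt\Big),\qquad p>0.
\end{equation}
\end{defn}

Thus there is at most one weak solution. For existence we use a standard
inversion lemma, whose proof we include.

\begin{lem}\label{inv}
Let $X$ be a complex Banach space and $a,b>0$. Let
$W:\C\setminus(-\infty,0]\to X$ be holomorphic, and suppose that for every
$\theta<\pi$,
\[
\norm{W(p)}_X\leq C_\theta(|p|^{-a}+|p|^{-b}),\qquad|\arg p|\leq\theta .
\]
Then $w(t):=\frac1{2i\pi}\int_{\gamma(\varepsilon,\theta)}e^{tp}W(p)\,dp$ is
independent of $(\varepsilon,\theta)$ and analytic in $t>0$. Furthermore
\[
\norm{w(t)}_X\leq C(t^{a-1}+t^{b-1}),\qquad\cL[w]=W\ \text{on }(0,+\infty),
\]
and $\int_{\gamma(\varepsilon,\theta)}p^{-1}W(p)\,dp=0$.
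\end{lem}

\begin{proof}
The factor $e^{tp}$ decays exponentially on and between the rays of any two
contours, so independence follows from Cauchy's theorem. The integral converges
locally uniformly for complex $t\neq0$ with $|\arg t|<\theta-\pi/2$, so $w$ is
analytic. The choice $\varepsilon=1/t$ gives
\[
w(t)=\frac1{2i\pi t}\int_{\gamma(1,\theta)}e^{z}W(z/t)\,dz,
\]
where $\norm{W(z/t)}_X\leq C_\theta(t^a+t^b)$ because $|z|\geq1$. This proves the
bound on $w$.

Given $s>0$, take $\varepsilon<s$. Then $\re(s-p)\geq c|p|$ on the contour for
some $c>0$, and $\norm{W(p)}_X/|p|$ is integrable there. By Fubini's theorem,
\[
\int_0^{+\infty}e^{-st}w(t)\,dt
=\frac1{2i\pi}\int_{\gamma(\varepsilon,\theta)}\frac{W(p)}{s-p}\,dp .
\]
Close the contour by the arc $\{Ne^{i\beta};\ |\beta|\leq\theta\}$, which
contributes $O(N^{-a}+N^{-b})$ as $N\to+\infty$. The closed curve winds once
clockwise around $s$, so the right side equals $W(s)$. The same argument applies
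to $p^{-1}W(p)$, which has no pole inside the curve.
\end{proof}

\subsection{Proof of Theorem \ref{t1} and Remark \ref{r1}}

On each sector $|\arg p|\leq\theta<\pi$, estimate \eqref{res1} gives
\[
\norm{R(p)}\leq C_\theta|p|^{-\alpha_0},\qquad
\norm{R(p)\rho p^{\alpha-1}}\leq C_\theta(|p|^{\alpha_0-1}+|p|^{\alpha_M-1}).
\]
All exponents are negative, so Lemma \ref{inv} applies to both functions, with
$X=\cB(L^2(\Omega))$. Hence $S_2=0$, while $S_0$ and $S_1$ are analytic and
independent of the contour. Their Laplace transforms are $R(p)\rho p^{\alpha-1}$
and $R(p)$, and
\begin{equation}\label{ker}
\norm{S_0(t)}\leq C(t^{-\alpha_0}+t^{-\alpha_M}),\qquad
\norm{S_1(t)}\leq Ct^{\alpha_0-1}.
\end{equation}
Extend $f$ by zero outside $(0,T)$ and put
\[
v(t):=S_0(t)u_0+\int_0^tS_1(s)f(t-s)\,ds,\qquad t>0 .
\]
By \eqref{ker}, $v$ is integrable near $0$ and polynomially bounded at infinity,
so its extension by zero is tempered. The Laplace transform of a convolution is
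the product of the transforms, which gives \eqref{lap}. Since $f$ is locally
bounded and continuous off $\{0,T\}$, dominated convergence shows that $v$ is
continuous on $(0,+\infty)$. If $f=0$, then $v=S_0(\cdot)u_0$ is analytic. \qed

\section{Analysis of the inverse problem}

From now on $\pd\Omega$ is $\cC^{1,1}$, $\cA_q=-\Delta+q$, and $q$ is bounded.
Elliptic regularity \cite[Chapter 2]{Gr} gives
$D(A_q)=\cD:=H^2(\Omega)\cap H_0^1(\Omega)$ and
\begin{equation}\label{h2}
\norm w_{H^2(\Omega)}\leq C\big(\norm{\Delta w}+\norm w_{H^{3/2}(\pd\Omega)}\big),
\qquad w\in H^2(\Omega).
\end{equation}
For $0\leq V\in L^\infty(\Omega)$ and $g\in H^{3/2}(\pd\Omega)$, let
$P_Vg\in H^2(\Omega)$ be the solution of $(-\Delta+V)w=0$ with trace $g$. We set
$\Lambda_Vg:=\pd_\nu P_Vg|_{\Go}$ for $g\in\Hin$.

\subsection{Definition of the boundary operator}\label{s-op}

Choose $G\in H^2(\Omega)$ with trace $g$. As in \cite{KSY}, the weak solution of
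\eqref{ibvp2} is $u_g:=t^kG+v$, where $v$ is the weak solution of \eqref{ibvp}
for $T=+\infty$, $u_0=0$ and
\[
f=-(\rho\pd_t^\alpha+\cA_q)(t^kG)
=-\frac{k!\,t^{k-\alpha}}{\Gamma(k+1-\alpha)}\rho G-t^k\cA_qG .
\]

\begin{prop}\label{reg}
The function $u_g$ belongs to $\cC([0,+\infty);H^2(\Omega))$. As an
$H^2(\Omega)$-valued function it is analytic for $t>0$ and polynomially bounded,
and
\begin{equation}\label{lapu}
\cL[u_g](p)=k!\,p^{-k-1}P_{q+\rho p^\alpha}\,g,\qquad p>0 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{lap} we have $\cL[u_g](p)=k!\,p^{-k-1}U(p)$ for $p>0$, where
\[
U(p):=G-R(p)(\cA_q+\rho p^\alpha)G .
\]
The function $U$ is holomorphic from $\C\setminus(-\infty,0]$ to $H^2(\Omega)$.
It has trace $g$ and satisfies $\Delta U=(q+\rho p^\alpha)U$, which proves
\eqref{lapu}. For $|\arg p|\leq\theta<\pi$, \eqref{res1} gives
$\norm{U(p)}\leq C_\theta(1+|p|^{\alpha_M})$, and then \eqref{h2} gives
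$\norm{U(p)}_{H^2(\Omega)}\leq C_\theta(1+|p|^{2\alpha_M})$.

Apply Lemma \ref{inv} to $k!\,p^{-k-1}U(p)$, with $X=H^2(\Omega)$,
$a=k+1-2\alpha_M$ and $b=k+1$. The analytic function so obtained has the same
Laplace transform as $u_g$, so it equals $u_g$. Thus
$\norm{u_g(t)}_{H^2(\Omega)}\leq C(t^{k-2\alpha_M}+t^k)$, which tends to $0$ as
$t\to0$ because $k\geq2>2\alpha_M$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}\label{s-t2}

The elliptic statement we need is the following.

\begin{thm}\label{cal}
Assume {\rm(i)} or {\rm(ii)}. Let $V_1,V_2\in L^\infty(\Omega)$ be nonnegative
and, if $d=2$, let them belong to $W^{1,r}(\Omega)$ for some $r>2$. If
$\Lambda_{V_1}=\Lambda_{V_2}$, then $V_1=V_2$.
\end{thm}

For $d=2$ this comes from the main theorem of \cite{IY1}. It states that, on a
smooth bounded planar domain, a potential in $W^{1,r}(\Omega)$, $r>2$, is
determined by the Cauchy data on a nonempty open set
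$\widetilde\Gamma\subset\pd\Omega$ of the solutions that vanish on the rest of
the boundary. We apply it to an arc $\widetilde\Gamma$ with closure in $\Gi$;
Dirichlet data supported in that closure are approximated by elements of $\Hin$
through mollification. The case $d\geq3$ is proved in Section \ref{s-ell}.

Now assume the hypotheses of Theorem \ref{t2}, and let $g\in\Hin$. The map
$\pd_\nu:H^2(\Omega)\to L^2(\pd\Omega)$ is bounded, so by Proposition \ref{reg}
the functions $t\mapsto\mathcal N_{\alpha_j,\rho_j,q_j}(t)g$, $j=1,2$, are
analytic. They agree at the times $t_n$, hence for all $t>0$. Taking Laplace
transforms and using \eqref{lapu}, we get
\[
\Lambda_{q_1+\rho_1p^{\alpha_1}}=\Lambda_{q_2+\rho_2p^{\alpha_2}},\qquad p>0 .
\]
These potentials are bounded and nonnegative. If $d=2$, they also lie in the
Banach algebra $W^{1,r}(\Omega)$ for some $r>2$. By Theorem \ref{cal}, outside
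one null subset of $\Omega$ we have
$q_1+\rho_1p^{\alpha_1}=q_2+\rho_2p^{\alpha_2}$ for all rational $p>0$. The limit
$p\to0$ gives $q_1=q_2$, the value $p=1$ gives $\rho_1=\rho_2$, and the value
$p=2$ gives $\alpha_1=\alpha_2$. \qed

\subsection{Proof of Theorem \ref{cal} for $d\geq3$}\label{s-ell}

The weight, the phase and the duality construction below come from \cite{KSU}.
Carleman estimates that control the normal derivative on the whole boundary are
found in \cite{KS,IY2}, and the final induction on moments adapts an argument of
\cite{DKLS,KS}. We know of no earlier source for Step 2, which handles a
tangential set of positive measure.

After a rigid motion, $x_0=0$ and $\overline\Omega\subset\{x_d>0\}$. On
$\pd\Omega$ we put
\[
m:=x\cdot\nu,\qquad\Gamma_+:=\{m>0\},\qquad\Gamma_0:=\{m=0\}.
\]
Thus $\Gamma_+$ is an open subset of $\pd\Omega$ contained in $\Gi$, and
$\pd\Omega\setminus\Gamma_+\subset\Go$. Let $0\leq V\in L^\infty(\Omega)$. Since
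$-\Delta+V:\cD\to L^2(\Omega)$ is an isomorphism, Green's formula
\begin{equation}\label{green}
\int_\Omega(P_Vg)(-\Delta+V)w\,dx=-\int_{\pd\Omega}g\,\pd_\nu w\,dS,
\qquad w\in\cD,
\end{equation}
characterizes $P_Vg$ and extends $P_V$ to a bounded map from $L^2(\pd\Omega)$ to
$L^2(\Omega)$.

\subsubsection{A Carleman estimate}

For $\tau\in\R$ and $w\in\cD$, define $N_\tau(w)\geq0$ by
\[
N_\tau(w)^2:=\norm{|x|^\tau(-\Delta+V)w}^2
+\int_{\pd\Omega}\max(\tau m,0)\,|x|^{2\tau}|\pd_\nu w|^2dS .
\]

\begin{lem}\label{carl}
There is a constant $C$ such that, for all large $|\tau|$ and all $w\in\cD$,
\[
\tau^2\norm{|x|^\tau w}^2
+\int_{\pd\Omega}(1+|\tau m|)\,|x|^{2\tau}|\pd_\nu w|^2dS\leq CN_\tau(w)^2 .
\]
\end{lem}

\begin{proof}
We may take $w$ real. We may also take $V=0$, since the first term absorbs a
bounded potential. Put $v:=|x|^\tau w$ and $Zv:=x\cdot\nabla v+\frac{d-2}2v$.
Then
\begin{equation}\label{conj}
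|x|^\tau\Delta w=h-2\tau|x|^{-2}Zv,\qquad h:=\Delta v+\tau^2|x|^{-2}v .
\end{equation}
For a Lipschitz vector field $Y$, integration by parts gives Rellich's identity
\begin{equation}\label{rel}
\begin{split}
\int_\Omega\Delta v\;Y\cdot\nabla v\,dx
={}&\frac12\int_{\pd\Omega}(Y\cdot\nu)|\pd_\nu v|^2dS\\
&+\int_\Omega\Big(\frac{\dv Y}2|\nabla v|^2
-\sum_{i,j}\pd_iY_j\,\pd_iv\,\pd_jv\Big)dx .
\end{split}
\end{equation}
With $Y=x$ it yields
$\int_\Omega\Delta v\,Zv\,dx=\frac12\int_{\pd\Omega}m|\pd_\nu v|^2dS$. The
divergence theorem gives $\int_\Omega|x|^{-2}vZv\,dx=0$ and
$\int_\Omega vZv\,dx=-\norm v^2$; in particular $\norm v\leq\norm{Zv}$.
Multiplying \eqref{conj} by $-\tau Zv$, we therefore find
\[
2\tau^2\norm{|x|^{-1}Zv}^2-\frac12\int_{\pd\Omega}\tau m|\pd_\nu v|^2dS
=-\tau\int_\Omega|x|^\tau\Delta w\;Zv\,dx .
\]
By the Cauchy--Schwarz inequality,
\[
\tau^2\norm v^2+\tau^2\norm{Zv}^2+\int_{\pd\Omega}|\tau m||\pd_\nu v|^2dS
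\leq CN_\tau(w)^2 .
\]
Now \eqref{conj} gives $\norm h\leq CN_\tau(w)$, and hence
$\norm{\nabla v}^2=\tau^2\norm{|x|^{-1}v}^2-\int_\Omega hv\,dx\leq CN_\tau(w)^2$.
Finally, take for $Y$ a Lipschitz extension of $\nu$. The left side of
\eqref{rel} equals
\[
\int_\Omega h\,Y\cdot\nabla v\,dx+\frac{\tau^2}2\int_\Omega\dv(|x|^{-2}Y)\,v^2dx,
\]
so $\int_{\pd\Omega}|\pd_\nu v|^2dS\leq CN_\tau(w)^2$. Since
$\pd_\nu v=|x|^\tau\pd_\nu w$, the lemma follows.
\end{proof}

\subsubsection{Special solutions}

Identify $\R^{d-1}$ with $\{x_d=0\}$ and fix a unit vector $\be\in\R^{d-1}$. Put
\[
x':=x-(x\cdot\be)\be,\qquad z:=x\cdot\be+i|x'|,\qquad
\omega:=\frac{x'}{|x'|},\qquad\sigma:=|x'|^{(2-d)/2}.
\]
Then $(z,\omega)$ are smooth coordinates on $\{x_d>0\}$, with $\omega$ in a
sphere of dimension $d-2$, and $|z|=|x|$. Let $\cO$ be the algebra of functions
that are smooth near $\overline\Omega$ and holomorphic in $z$ for fixed $\omega$.
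In these cylindrical coordinates,
\[
\sigma^{-1}\Delta(\sigma F)=4\pd_z\pd_{\bar z}F
+|x'|^{-2}\Big(\Delta_\omega-\frac{(d-2)(d-4)}4\Big)F .
\]
Consequently
\begin{equation}\label{comm}
\Delta(z^\tau\sigma\varphi)=z^\tau\Delta(\sigma\varphi),
\qquad\varphi\in\cO,\ \tau\in\R .
\end{equation}

\begin{lem}\label{cgo}
Let $\varphi\in\cO$. For large $|\tau|$ there is $g_\tau\in L^2(\pd\Omega)$,
vanishing outside $\Gamma_+$ if $\tau>0$ and on $\Gamma_+$ if $\tau<0$, such that
$P_Vg_\tau=z^\tau(\sigma\varphi+r_\tau)$ with
\[
\limsup_{\tau\to+\infty}\norm{r_\tau}\leq C\norm\varphi_{L^2(\Gamma_0)},\qquad
\lim_{\tau\to-\infty}\norm{r_\tau}=0 .
\]
The constant $C$ does not depend on $\varphi$.
\end{lem}

\begin{proof}
Let $E:=\pd\Omega$ if $\tau>0$, and $E:=\pd\Omega\setminus\Gamma_0$ if $\tau<0$.
With $u:=z^\tau\sigma\varphi$, consider
\[
\ell(w):=\int_Eu\,\pd_\nu w\,dS-\int_\Omega w(-\Delta+V)u\,dx,\qquad w\in\cD .
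\]
By \eqref{comm} and Lemma \ref{carl}, $|\ell(w)|\leq C\eta_\tau N_\tau(w)$, where
\[
\eta_\tau:=\norm{(1+|\tau m|)^{-1/2}\varphi}_{L^2(E)}
+|\tau|^{-1}\norm{(-\Delta+V)(\sigma\varphi)} .
\]
The Hahn--Banach and Riesz theorems in $L^2(\Omega)\times L^2(\pd\Omega)$ provide
$r_\tau$ with $\norm{r_\tau}\leq C\eta_\tau$, and $\tilde g\in L^2(\pd\Omega)$
vanishing where $\tau m\leq0$, such that
\[
\ell(w)=\int_\Omega z^\tau r_\tau(-\Delta+V)w\,dx
+\int_{\pd\Omega}\tilde g\,\pd_\nu w\,dS,\qquad w\in\cD .
\]
By Green's formula for $u$, the function $u+z^\tau r_\tau$ satisfies
\eqref{green} with boundary value
$g_\tau:=\tilde g+1_{\pd\Omega\setminus E}\,u$. Lastly, dominated convergence
gives $\eta_\tau\to\norm\varphi_{L^2(E\cap\Gamma_0)}$ as $\tau\to\pm\infty$.
\end{proof}

\subsubsection{Completion of the proof}

Define
\[
J(\varphi):=\int_\Omega(V_2-V_1)\sigma^2\varphi\,dx,\qquad\varphi\in\cO .
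\]
We show that $J=0$ for almost every $\be$, and deduce that $V_1=V_2$.

\smallskip
\noindent{\bf Step 1.} Let $g_1\in H^{3/2}(\pd\Omega)$ be supported in
$\Gamma_+$. Then $w:=P_{V_1}g_1-P_{V_2}g_1$ lies in $\cD$ and satisfies
$(-\Delta+V_2)w=(V_2-V_1)P_{V_1}g_1$. By hypothesis, $\pd_\nu w=0$ outside
$\Gamma_+$. So \eqref{green} gives
\[
\int_\Omega(V_2-V_1)(P_{V_1}g_1)(P_{V_2}g_2)\,dx=0
\]
for every $g_2\in L^2(\pd\Omega)$ vanishing on $\Gamma_+$. By density, this
remains true for every $g_1\in L^2(\pd\Omega)$ vanishing outside $\Gamma_+$.
Insert the solutions of Lemma \ref{cgo} associated with $(V_1,\psi,\tau)$ and
$(V_2,\varphi,-\tau)$, and let $\tau\to+\infty$. We obtain
\begin{equation}\label{bil}
|J(\varphi\psi)|\leq C\norm\varphi\,\norm\psi_{L^2(\Gamma_0)},
\qquad\varphi,\psi\in\cO .
\end{equation}
If $\Gamma_0$ has surface measure zero, then $J=0$ and Step 2 is not needed.

\smallskip
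\noindent{\bf Step 2.} On $\Gamma_0$ the normal is never parallel to the
$x_d$-axis, because $x_d>0$. By Fubini's theorem, almost every $\be$ therefore
satisfies $\be\cdot\nu\neq0$ a.e.\ on $\Gamma_0$. We prove that $J=0$ for such
$\be$.

First, $\cO$ is dense in $L^2(\Gamma_0)$. Indeed, $\Gamma_0$ is the critical set
of the $\cC^1$ map $x\mapsto x/|x|$ from $\pd\Omega$ to the unit sphere. The two
have equal dimension, so the image of $\Gamma_0$ is null by Sard's lemma. Hence,
for almost every $\omega$, the compact slice
$K_\omega:=\{z;\ (z,\omega)\in\Gamma_0\}$ misses almost every ray from the origin
of $\C$. Such a set has empty interior and connected complement. By Lavrentiev's
theorem (see \cite[Theorem 20.5]{Ru}), polynomials in $z$ are then dense in
$\cC(K_\omega)$. The restriction of $\omega$ to $\pd\Omega$ is a submersion
wherever $\be\cdot\nu\neq0$, so the coarea formula writes $dS$ on $\Gamma_0$ as
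$\int\lambda_\omega\,d\omega$, with measures $\lambda_\omega$ on $K_\omega$.
Suppose that $h\in L^2(\Gamma_0)$ annihilates all functions $\chi(\omega)z^n$
with $\chi$ smooth and $n\geq0$. Then, for almost every $\omega$, the finite
measure $h\lambda_\omega$ annihilates polynomials and so vanishes. Thus $h=0$,
which proves the density.

By \eqref{bil} with $\varphi=1$, there is $\mu\in L^2(\Gamma_0)$ such that
$J(\psi)=\int_{\Gamma_0}\mu\psi\,dS$ for all $\psi\in\cO$. By density,
\eqref{bil} now says that
\begin{equation}\label{mu}
\norm{\mu\varphi}_{L^2(\Gamma_0)}\leq C\norm\varphi,\qquad\varphi\in\cO .
\end{equation}
We test this on functions concentrated near a point $x_*\in\Gamma_0$ with
$\be\cdot\nu(x_*)\neq0$. Let $(z_*,\omega_*)$ be its coordinates, and put
$z_\delta:=z_*\pm\delta$, with the sign of $\be\cdot\nu(x_*)$. For small
$\delta>0$, the point $x_*\pm\delta\be$ lies at distance comparable to $\delta$
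from $\overline\Omega$. Hence $|z-z_\delta|+|\omega-\omega_*|\geq2c\delta$ on
$\overline\Omega$, with $c>0$ independent of $\delta$. Choose
$\chi\in\cC_0^\infty(-1,1)$ equal to $1$ near $0$. Then
\[
\varphi_\delta:=\chi\Big(\frac{|\omega-\omega_*|}{c\delta}\Big)
\frac{\delta^2}{(z-z_\delta)^2}
\]
belongs to $\cO$, and
\[
\norm{\varphi_\delta}^2\leq C\delta^{d-2}\,\delta^4
\int_{c\delta}^{+\infty}s^{-3}ds\leq C\delta^d .
\]
Also $|\varphi_\delta|\geq1/4$ on a ball $B(x_*,c'\delta)$, with $c'>0$
independent of $\delta$. So \eqref{mu} gives
$\int_{\Gamma_0\cap B(x_*,c'\delta)}|\mu|^2dS=O(\delta^d)$. As $\pd\Omega$ has
dimension $d-1$, Lebesgue's differentiation theorem shows that $\mu=0$ a.e.
Hence $J=0$.

\smallskip
\noindent{\bf Step 3.} Write $x=s(y,1)$ with $s>0$ and $y\in\R^{d-1}$, so that
$dx=s^{d-1}ds\,dy$. Extend $V_2-V_1$ by zero and introduce the bounded, compactly
supported functions
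\[
M_n(y):=\int_0^{+\infty}(V_2-V_1)(sy,s)\,(\log s)^n\,s\,ds,\qquad n\geq0 .
\]
Let $\be$ be such that $J=0$, and let $\xi\in\R^{d-1}$ be orthogonal to $\be$.
Then $\xi\cdot y=\xi\cdot\omega/\omega_d$, so
$\varphi:=\omega_d^{2-d}e^{i\xi\cdot y}(\log z)^n$ belongs to $\cO$. Since
$\sigma^2\omega_d^{2-d}=s^{2-d}$ and $\log z(x)=\log s+\log z(y,1)$, the identity
$J(\varphi)=0$ reads
\[
\sum_{j=0}^n\binom nj\int_{\R^{d-1}}e^{i\xi\cdot y}
\big(\log z(y,1)\big)^{n-j}M_j(y)\,dy=0 .
\]
If $M_j=0$ for all $j<n$, the Fourier transform of $M_n$ thus vanishes on
$\be^\perp$ for almost every $\be$. Because $d-1\geq2$, these hyperplanes have
dense union in $\R^{d-1}$, and so $M_n=0$. By induction, all the $M_n$ vanish.
For almost every $y$, the Weierstrass approximation theorem in the variable
$\log s$ now gives $(V_2-V_1)(sy,s)=0$ for almost every $s$. Hence $V_1=V_2$.
\qed

\end{document}
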